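\documentclass[aps,prd,reprint,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Kantowski-Sachs quantum cosmology in Ho\v{r}ava-Lifshitz gravity\\ beyond the ultraviolet limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Wheeler-DeWitt equation of the Kantowski-Sachs model in Ho\v{r}ava-Lifshitz gravity is solved with all the terms of its potential retained. The solutions are series that converge on the whole minisuperspace. They exist for every $\lambda>1/3$, both in the minimal theory and in the general theory with cubic curvature terms, and the known ultraviolet wave functions are their first terms. When the highest curvature term forms a reflecting wall, we prove that these modes are complete and that no nonzero solution with localized Cauchy data obeys DeWitt's boundary condition. We also show that the minimal theory has a constant of motion at most quadratic in the momenta only for $\lambda=1$ and $\lambda=1/2$, so that the variables cannot be separated for any other value. For the original action with $\lambda>1/2$, every classical solution is shown to begin and end in a Kasner singularity. The singularities at finite radius found previously are particular to $\lambda=1$.
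\end{abstract}

\maketitle

\section{Introduction}

General relativity (GR) predicts singularities and is not perturbatively renormalizable. Both facts point to a modification of gravity at short distances, and one would like to know whether a modification that cures the second problem also cures the first.

Ho\v{r}ava's proposal \cite{Horava} makes this question concrete. Time and space scale differently in his theory, so the action may contain six spatial derivatives and only two time derivatives. The kinetic term acquires a coupling $\lambda$, equal to one in GR. In the minimal version the potential is fixed by detailed balance, while the general projectable version admits all terms up to sixth order \cite{SVW}.

Obreg\'on and Preciado \cite{OP} derived the Wheeler-DeWitt (WDW) equation of the Kantowski-Sachs (KS) model \cite{KS} in the minimal theory. They solved it in the ultraviolet (UV) limit, where one of the three terms of the potential is kept, and obtained the classical metric for $\lambda=1$. Garc\'ia-Compe\'an and Mata-Pacheco \cite{GM} wrote down the equation without detailed balance and solved it in an infrared and a UV limit. More recently Kanai \cite{Kanai} applied UV solutions to black hole interiors and proposed their decay as a mechanism of singularity resolution. The untruncated equation is tractable at $\lambda=1$, where it belongs to a class solved by Conradi \cite{Conradi}. For the closely related Bianchi III model, Christodoulakis and Dimakis \cite{CD} found wave functions at $\lambda=1$ and $\lambda=1/3$, and reduced the general classical problem to an Abel equation that they could not integrate. To our knowledge the complete KS equation has not been solved for general $\lambda$, and the error of its UV truncation has not been estimated.

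In this paper we construct exact solutions of the complete equation for arbitrary $\lambda>1/3$, with a bound on every correction to the UV modes. When the highest curvature term is a reflecting wall we prove a completeness relation, and deduce that localized wave functions cannot vanish at zero volume. We also find all values of $\lambda$ at which the minimal model has a quadratic constant of motion. Finally, we determine the beginning and the end of every classical solution of the original action with $\lambda>1/2$.

Section \ref{theory} presents the model in null coordinates. Section \ref{special} treats the two values of $\lambda$ that can be solved by a constant of motion and shows that this method fails for the others. Section \ref{general} contains the quantum and classical results for arbitrary $\lambda$, and Sec.~\ref{concl} discusses them.

\section{The Theory}\label{theory}

\subsection{The action}

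With the normalization $16\pi G_N=1$ of Ref.~\cite{OP}, the action and the metric are
\begin{gather}
S=\int dt\,d^3x\sqrt g\,N\left(K_{ij}K^{ij}-\lambda K^2-\mathcal V\right),\\
ds^2=-N^2dt^2+a^2dx^2+b^2(d\theta^2+\sin^2\theta\,d\phi^2).
\end{gather}
In Misner variables $a=e^{\sqrt3\beta}$ and $b=e^{-\sqrt3(\beta+\Omega)}$. The spatial curvature is covariantly constant, so any potential with at most six derivatives reduces to a polynomial in $b^{-2}$. We assume $\lambda>1/3$ throughout and write
\begin{equation}
s=\sqrt{6\lambda-2},\qquad U(b)\equiv\frac{2s^2}{3}\mathcal V=\sum_{k=0}^{n}\frac{c_k}{b^{2k}},
\end{equation}
with $n\le3$ and $c_n\ne0$. In the minimal theory
\begin{equation}\label{minimal}
U=\pm\frac{\mu^2}{3}\left(\frac{2\lambda-1}{b^4}+\frac{2\Lambda_W}{b^2}-3\Lambda_W^2\right),
\end{equation}
with $\mu>0$. The upper sign, with $\Lambda_W<0$, is the original action. The lower sign, with $\Lambda_W>0$, is its analytic continuation \cite{LMP}.

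\subsection{Hamiltonian formulation}

We introduce coordinates $u,v$ through
\begin{equation}\label{uv}
a=e^{[(1-s)u+(1+s)v]/3},\quad b=e^{[(2+s)u+(2-s)v]/6}.
\end{equation}
The volume factor is $w=ab^2=e^{u+v}$, and $K_{ij}K^{ij}-\lambda K^2=-2s^2\dot u\dot v/3N^2$. With the coordinate volume set to one, the Hamiltonian constraint becomes
\begin{equation}\label{constraint}
\Pi_u\Pi_v=F,\qquad F=w^2U=\sum_{k=0}^n c_ke^{p_ku+q_kv},
\end{equation}
where
\begin{equation}
p_k=2-\frac{k(2+s)}3,\qquad q_k=2-\frac{k(2-s)}3 .
\end{equation}
The WDW equation is
\begin{equation}\label{WDW}
\partial_u\partial_v\psi+F\psi=0 .
\end{equation}
This is the equation of Refs.~\cite{OP,GM} with the same factor ordering, since
\begin{equation*}
-9\partial_u\partial_v=\tfrac12(\lambda-3)\partial_\Omega^2-2(\lambda-1)\partial_\Omega\partial_\beta+(2\lambda-1)\partial_\beta^2 .
\end{equation*}

All the $q_k$ are positive, and the $p_k$ decrease with $k$. The character of the problem depends on the sign of $p_n$. It is negative for $n=3$ and any $\lambda$, for $n=2$ and $\lambda>1/2$, and for $n=1$ and $\lambda>3$. The highest term is then a reflecting wall if $c_n>0$. The borderline case $p_n=0$ occurs neither in the minimal theory nor for $n=3$, and we do not construct modes for it.

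\section{Kantowski-Sachs Model for Special Values of $\lambda$}\label{special}

\subsection{Solutions in closed form}

Let us begin with $\lambda=1$. Here $s=2$, $b=e^{2u/3}$ and $a^2b=e^{2v}$. In terms of $X=a^2b$ and $Y=-\frac34\int b^2U\,db$, Eq.~\eqref{WDW} reads $\partial_X\partial_Y\psi=\psi$, and the momentum conjugate to $X$ is conserved. For the original action we may take $Y=\mu^2(1-\Lambda_Wb^2)^2/4b$. The solutions $(X/Y)^{-i\nu/2}K_{i\nu}(2\sqrt{XY})$ are then proportional to
\begin{equation}
\left(\frac{ab}{1-\Lambda_Wb^2}\right)^{-i\nu}K_{i\nu}\big(\mu a(1-\Lambda_Wb^2)\big),
\end{equation}
and they reduce to those of Ref.~\cite{OP} when $|\Lambda_W|b^2\ll1$.

For $\lambda=1/2$ the minimal theory has $F=c_0e^{2u+2v}+c_1e^{u+5v/3}$. With $k(v)=(k_0^2+c_0e^{2v})^{1/2}$, direct differentiation shows that
\begin{equation}
\psi=\frac1{k}\exp\left[ike^u+ic_1\int\frac{e^{5v/3}}{k}\,dv\right]
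\end{equation}
is a solution wherever $k\neq0$. The parameter $k_0^2$ is the value of the conserved quantity $e^{-2u}\Pi_u^2-c_0e^{2v}$.

Both cases rest on known mechanisms. They have the structure exploited by Conradi \cite{Conradi}, and the second also appears among the integrable scalar cosmologies \cite{FSS}.

\subsection{Absence of separation for other values}

A separation of variables, in any coordinates, provides a constant of motion at most quadratic in the momenta. We now search for all such constants, using the Killing tensor condition in null coordinates \cite{RU}. Assume that $\lambda\ne1$, that $c_0\ne0$, and that at least two of $c_1,c_2,c_3$ are nonzero.

The even and odd parts of a constant of motion are separately conserved, and the square of a linear one is quadratic. After using the constraint it is therefore enough to consider $I=A\Pi_u^2+B\Pi_v^2+D$. Conservation on the surface \eqref{constraint} requires $A=A(u)$, $B=B(v)$, $D_v=-A'F-2AF_u$ and $D_u=-B'F-2BF_v$. Hence
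\begin{equation}\label{Killing}
\partial_u(A'F+2AF_u)=\partial_v(B'F+2BF_v),
\end{equation}
and $I$ is trivial if $A=B=0$. Up to constant factors in $A$ and $B$, this equation keeps its form in the variables $\bar u=(s+2)u/3$ and $\bar v=(s-2)v/3$, in which
\begin{equation*}
F=\sum_kc_ke^{(P-k)\bar u+(Q+k)\bar v},\quad P=\frac6{s+2},\quad Q=\frac6{s-2}.
\end{equation*}

On a small rectangle where $F\ne0$, the solutions of Eq.~\eqref{Killing} form a finite-dimensional space. Indeed, restricting the equation to the two coordinate lines through a point determines $A$ and $B$ from the values of $A,A',B,B',B''$ there. This space is invariant under $(A,B)\mapsto(A',B')$, because $(\partial_{\bar u}+\partial_{\bar v})F=(P+Q)F$. If it is not zero, it contains a complex eigenvector $(A_0e^{\omega\bar u},B_0e^{\omega\bar v})$. With $\zeta=e^{\bar v-\bar u}$ we obtain
\begin{multline}
A_0\sum_kc_k(P-k+\omega)(2P-2k+\omega)\zeta^{k-\omega}\\
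=B_0\sum_kc_k(Q+k+\omega)(2Q+2k+\omega)\zeta^{k}.
\end{multline}
Three of the $c_k$ are nonzero and a quadratic polynomial has only two roots, so neither sum vanishes identically. Thus $A_0B_0\ne0$ and $\omega$ is an integer. There are three cases.
\begin{itemize}
\item If $\omega=0$, then $A_0(P-k)^2=B_0(Q+k)^2$ for three values of $k$, hence for all $k$. This gives $P=-Q$, which is false.
\item If $\omega>0$, the term $k=0$ on the left has no partner on the right. It cannot vanish, since $P>0$.
\item If $\omega<0$, the term $k=0$ on the right and the term $k=n$ on the left must both vanish. The first condition gives $Q>0$, so $s>2$ and $P<3/2$. The second gives $P>n\ge2$, a contradiction.
\end{itemize}
\emph{Under the stated assumptions there is no nontrivial constant of motion at most quadratic in the momenta, even locally. In particular, the minimal theory has one if and only if $\lambda=1$ or $\lambda=1/2$.}

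\section{Kantowski-Sachs Model for Arbitrary $\lambda$}\label{general}

\subsection{The quantum model}\label{modes}

We now solve Eq.~\eqref{WDW} without separating variables. Suppose first that $p\equiv p_n<0$ and $c_n>0$, and write $q=q_n$. Define
\begin{equation}
r^2=e^{2\ell}=\frac{4c_n}{|p|q}e^{pu+qv},\qquad \eta=\frac{|p|u+qv}2+\eta_0 .
\end{equation}
The quantity $\rho=r^{2/n}b^2$ is a constant multiple of $w^{2/n}$. We choose $\eta_0$ so that
\begin{equation*}
\rho=e^{\kappa\eta-\gamma\ell},\quad \kappa=\frac2n\left(\frac1{|p|}+\frac1q\right),\quad \gamma=\frac2n\left(\frac1{|p|}-\frac1q\right).
\end{equation*}
Since $p+q=4-4n/3\ge0$, we have $0\le\gamma<\kappa$, and we put $\epsilon=(\kappa-\gamma)/4$. With $g_j=c_{n-j}/c_n$, the complete WDW equation becomes
\begin{gather}
(\partial_\eta^2+L+\delta)\psi=0,\label{WDW2}\\
L=-\partial_\ell^2+r^2,\qquad \delta=\sum_{j=1}^ng_j\rho^jr^{2-2j/n}.\nonumber
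\end{gather}
For the original action with $\lambda>1/2$ one has $r=\mu a$, $\rho=\mu ab^2$ and
\begin{equation*}
(\kappa,\gamma,g_1,g_2)=\frac{(s,\,1,\,2\Lambda_W,\,-3\Lambda_W^2)}{2\lambda-1}.
\end{equation*}
Dropping $\delta$ gives the UV modes $\psi^0_\nu=e^{-i\nu\eta}K_{i\nu}(r)$. In the minimal theory they are those of Ref.~\cite{OP}, with $\nu$ rescaled.

For real $\nu\ne0$ we propose
\begin{equation}\label{series}
\psi_\nu=\sum_{m=0}^\infty e^{z_m\eta}\chi_m(r),\qquad z_m=m\kappa-i\nu,
\end{equation}
with $\chi_0=K_{i\nu}$ and $\chi_m=0$ for $m<0$. Equation \eqref{WDW2} holds order by order if
\begin{equation}\label{rec}
(L+z_m^2)\chi_m=f_m\equiv-\sum_{j=1}^ng_jr^{2-2j/n-j\gamma}\chi_{m-j}.
\end{equation}
We solve this recursion by
\begin{align}
\chi_m(r)={}&K_{z_m}(r)\int_0^rI_{z_m}(y)f_m(y)\frac{dy}y\nonumber\\
&+I_{z_m}(r)\int_r^\infty K_{z_m}(y)f_m(y)\frac{dy}y.\label{chi}
\end{align}
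At small $r$ one has $I_{z_m}=O(r^{m\kappa})$ and $K_{z_m}=O(r^{-m\kappa})$, and at large $r$ they are $O(e^{\pm r})$. As $\kappa>\gamma$, induction shows that the integrals converge. It also shows that $\chi_m$ and $\chi_m'\equiv\partial_\ell\chi_m$ are $O(r^{-m\gamma})$ as $r\to0$, and are bounded by $e^{-r}$ times a power of $r$ as $r\to\infty$.

It remains to prove that the series converges. Let $Z_m=|z_m|$ for $m\ge1$ and $Z_0=Z_1$, and introduce the finite norms
\begin{equation}
N_m^2=\int d\ell\;r^{2(m\gamma+\epsilon)}\left[|\chi_m'|^2+(r^2+Z_m^2)|\chi_m|^2\right].
\end{equation}
Multiply Eq.~\eqref{rec} by $\bar z_m\bar\chi_mr^{2(m\gamma+\epsilon)}$, integrate over $\ell$ and take the real part. After an integration by parts the left side is
\begin{equation*}
m\kappa N_m^2+2(m\gamma+\epsilon)\,\mathrm{Re}\!\int d\ell\;r^{2(m\gamma+\epsilon)}\bar z_m\bar\chi_m\chi_m' ,
\end{equation*}
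which is at least $(m\kappa-m\gamma-\epsilon)N_m^2\ge3\epsilon mN_m^2$. On the right side we use $r^{2-2j/n}\le Z_m^{-2j/n}(r^2+Z_m^2)$, the Cauchy-Schwarz inequality and $Z_m\le4Z_{m-j}$. The result is
\begin{equation}\label{Nrec}
N_m\le\frac4{3\epsilon m}\sum_{j=1}^n|g_j|\,Z_m^{1-2j/n}N_{m-j}.
\end{equation}

From here on $C$ denotes constants that may change from line to line. Up to Eq.~\eqref{bound} they depend only on the couplings. Because $m\kappa\le Z_m\le m(\kappa+|\nu|)$ and $1-2j/n\le1/3$, Eq.~\eqref{Nrec} implies
\begin{equation*}
N_m\le C(1+|\nu|)^{1/3}\sum_jm^{-2j/n}N_{m-j}.
\end{equation*}
Moreover $N_0\le C(1+|\nu|)$, since $|K_{i\nu}|\le K_0$ and $|dK_{i\nu}/dr|\le K_1$. Using $m^j(m-j)!\ge m!$ we find by induction that $N_m\le N_0[C(1+|\nu|)^{1/3}]^m/(m!)^{2/n}$. The function $r^{m\gamma+\epsilon}\chi_m$ and its derivative have $L^2(d\ell)$ norms at most $N_m/\kappa$ and $2N_m$, so this function is bounded by $CN_m$. Therefore
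\begin{equation}\label{bound}
\left|e^{z_m\eta}\chi_m\right|\le C(1+|\nu|)\,r^{-\epsilon}\,\frac{\left[C(1+|\nu|)^{1/3}\rho\right]^m}{(m!)^{2/n}} .
\end{equation}

The convergence extends to complex arguments. By Eq.~\eqref{rec}, each $\chi_m$ is entire in $\ell$. Fix $\nu$ and a bounded real interval $J$, and let $y_m(\xi)$ be the $L^2$ norm of $|\chi_m|+|\chi_m'|/(m+1)$ on $J+i\xi$. Equation \eqref{rec} gives
\begin{equation*}
\left|\frac{dy_m}{d\xi}\right|\le Cm\,y_m+\frac Cm\sum_{j=1}^n y_{m-j}\qquad(m\ge1).
\end{equation*}
The functions $Y_m=M^{m+1}e^{4Cm|\xi|}/(m!)^{2/n}$, with $M\ge1$, obey the reverse inequality because $Y_{m-j}\le m^2Y_m$. For large $M$ they dominate every $y_m$ at $\xi=0$, and $y_0$ on a given bounded range of $\xi$. By induction $y_m\le Y_m$ on that range. The series of holomorphic functions thus converges locally in $L^2$, and so locally uniformly with all its derivatives.

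\emph{For $p_n<0$ and $c_n>0$, Eqs.~\eqref{series}--\eqref{chi} define an exact solution of the complete WDW equation for every real $\nu\neq0$. It is an entire function of $\ln a$ and $\ln b$, and its terms obey the bound \eqref{bound}.} No coupling has been assumed small.

The sum of the bounds \eqref{bound} grows at most like $\exp(C|\nu|^{1/2})$ on compact subsets of minisuperspace. Hence the Gaussian packets of Ref.~\cite{OP} become exact solutions when $\psi_\nu^0$ is replaced by $\psi_\nu$. The expansion parameter is $\rho$, a power of the volume. In any cone $|\ell|\le|\eta|+\ell_0$ with $\eta\le0$ we have $\rho\le Ce^{4\epsilon\eta}$, so for fixed $\nu$
\begin{equation}\label{close}
|\psi_\nu-\psi^0_\nu|+|\partial_\eta(\psi_\nu-\psi^0_\nu)|\le Ce^{3\epsilon\eta}.
\end{equation}

The case $p_n<0$, $c_n<0$ follows at once. It includes the analytically continued action with $\lambda>1/2$. The translations $\ln a\to\ln a\pm i\pi/2$ at fixed $b$ send $F$ to $-F$ and $r$ to $\pm ir$. Applied to the entire function $\psi_\nu$, \emph{they give two independent exact solutions for the potential of opposite sign.} Their first terms are proportional to the Hankel modes $e^{-i\nu\eta}H^{(1,2)}_{i\nu}(r)$. A linear combination begins with the Bessel mode $e^{-i\nu\eta}J_{i\nu}(r)$ of Ref.~\cite{OP}.

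The remaining case $p_n>0$ includes the minimal theory with $1/3<\lambda\le1/2$, for either sign. Ordinary successive approximations suffice here (compare Ref.~\cite{Lidsey}). The function $F$ is integrable on each quadrant $u'\le u$, $v'\le v$, so every solution bounded on these quadrants satisfies
\begin{equation*}
\psi=f(u)+g(v)-\int_{-\infty}^u\!\int_{-\infty}^vF\psi\,dv'du' .
\end{equation*}
Iteration from $f=e^{-i\nu u}$, $g=0$ gives
\begin{gather}
\psi=e^{-i\nu u}\sum_{\mathbf m\in\mathbb N_0^{n+1}}d_{\mathbf m}\prod_k\left(c_ke^{p_ku+q_kv}\right)^{m_k},\\
(\mathbf m\cdot\mathbf p-i\nu)(\mathbf m\cdot\mathbf q)\,d_{\mathbf m}=-\sum_{k:\,m_k>0}d_{\mathbf m-\mathbf e_k},\nonumber
\end{gather}
with $d_{\mathbf 0}=1$ and $\mathbf e_k$ the unit vectors. The terms of total degree $m$ add up to at most $(C\sum_k|c_k|e^{p_ku+q_kv})^m/(m!)^2$, so this series also converges everywhere. A second family arises in the same way from $f=0$, $g=e^{-i\nu v}$.

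\subsection{Completeness and DeWitt's condition}\label{complete}

Let us return to the reflecting wall, $p_n<0$ and $c_n>0$, and show that no modes are missing. We call a smooth solution of Eq.~\eqref{WDW2} \emph{localized} if its Cauchy data on a line of constant $\eta$ have compact support. It then vanishes outside a cone $|\ell|\le|\eta|+\ell_0$. The Klein-Gordon product
\begin{equation*}
(\psi_1,\psi_2)=i\int d\ell\left(\bar\psi_1\partial_\eta\psi_2-\psi_2\partial_\eta\bar\psi_1\right)
\end{equation*}
is conserved if one of the two solutions is localized. A localized $\psi$ thus has an amplitude $\mathcal A(\nu)=(\psi_\nu,\psi)$ that does not depend on $\eta$. We shall compare it with the UV amplitude $\mathcal A_\eta(\nu)=(\psi_\nu^0,\psi)$, evaluated at time $\eta$. The idea of describing states by their behavior at zero volume is that of Wald and Higuchi \cite{HW}, and the comparison follows Cook's method in scattering theory \cite{RS}.

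We use the Kontorovich-Lebedev theorem \cite{Lebedev}: the functions $\pi^{-1}\sqrt{2\nu\sinh\pi\nu}\,K_{i\nu}(r)$, $\nu>0$, define a unitary map from $L^2(d\ell)$ onto $L^2(d\nu)$ that takes $L$ to multiplication by $\nu^2$. Let $\mathcal H=L^2(\mathbb R,\pi^{-2}|\sinh\pi\nu|\,d\nu)$. At each time the theorem gives
\begin{gather}
(\psi_1,\psi_2)=\frac1{\pi^2}\int_{-\infty}^\infty d\nu\,\sinh(\pi\nu)\,\bar{\mathcal A}_{1\eta}\mathcal A_{2\eta},\label{Pars0}\\
\|\mathcal A_\eta\|_{\mathcal H}^2=\|L^{1/4}\psi\|^2+\|L^{-1/4}\partial_\eta\psi\|^2,\label{norm}
\end{gather}
where unlabeled norms are those of $L^2(d\ell)$. Equation \eqref{WDW2} implies $\partial_\eta\mathcal A_\eta=-i\int\bar\psi^0_\nu\,\delta\,\psi\,d\ell$, and hence
\begin{equation}\label{Cook}
\|\partial_\eta\mathcal A_\eta\|_{\mathcal H}=\|L^{-1/4}(\delta\,\psi)\|.
\end{equation}

To estimate this, put $h^2=r^2+(1+\ell^2)^{-1}$. The form $\langle\varphi,L\varphi\rangle$ controls the value of $|\varphi|^2$ at $\ell=0$. Hardy's inequality, applied to $\varphi-\varphi(0)$ on $\ell<0$, then gives $h^2\le CL$. Since the square root is operator monotone, $h\le CL^{1/2}$, and by duality
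\begin{equation}\label{dual}
\|L^{-1/4}\varphi\|\le C\|h^{-1/2}\varphi\|.
\end{equation}
In the cone, for $\eta\le0$, we have $|\delta|+|\partial_\eta\delta|\le Ce^{4\epsilon\eta}(1+r^{4/3})$ and $1/h\le C(1+|\eta|)$. Thus
\begin{equation}\label{small}
|\delta|+|\partial_\eta\delta|\le Ce^{3\epsilon\eta}\min(h^2,h^{3/2}).
\end{equation}

Consider the energy $E=\|\partial_\eta\psi\|^2+\langle\psi,(L+\delta)\psi\rangle$. For sufficiently negative $\eta$, Eq.~\eqref{small} makes it comparable to the same expression without $\delta$, and
\begin{equation*}
\left|\frac{dE}{d\eta}\right|=\left|\int d\ell\,(\partial_\eta\delta)|\psi|^2\right|\le Ce^{3\epsilon\eta}E .
\end{equation*}
So $\|\partial_\eta\psi\|$ and $\|h\psi\|$ stay bounded as $\eta\to-\infty$. Equations \eqref{Cook}--\eqref{small} now give $\|\partial_\eta\mathcal A_\eta\|_{\mathcal H}\le Ce^{3\epsilon\eta}$, and $\mathcal A_\eta$ converges in $\mathcal H$. Its limit is $\mathcal A$, because by Eq.~\eqref{close} the difference $\mathcal A-\mathcal A_\eta=(\psi_\nu-\psi^0_\nu,\psi)$ is $O(|\eta|^{3/2}e^{3\epsilon\eta})$ for each $\nu\neq0$. Passing to the limit in Eq.~\eqref{Pars0}, we obtain
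\begin{equation}\label{Pars}
(\psi_1,\psi_2)=\frac1{\pi^2}\int_{-\infty}^\infty d\nu\,\sinh(\pi\nu)\,(\psi_1,\psi_\nu)(\psi_\nu,\psi_2).
\end{equation}
The Cauchy data of $\psi_1$ are arbitrary test functions. \emph{Hence every localized solution of the complete equation has the expansion}
\begin{equation}\label{expansion}
\psi=\frac1{\pi^2}\int_{-\infty}^\infty d\nu\,\sinh(\pi\nu)\,\mathcal A(\nu)\,\psi_\nu ,
\end{equation}
\emph{in the sense of distributions on each line of constant $\eta$.}

The amplitudes also fill a dense subspace of $\mathcal H$. For the UV equation this follows from Eq.~\eqref{norm}, since $C_c^\infty$ is a core for $L$, is preserved by $L$, and $L$ has no kernel. Given a localized UV solution with amplitude $\mathcal B$, take the solution of Eq.~\eqref{WDW2} with the same data at a very negative time $\eta_1$. For $\eta\le\eta_1$ it lies in the same cone, so the estimates above give $\|\mathcal A-\mathcal B\|_{\mathcal H}\le Ce^{3\epsilon\eta_1}$, with $C$ independent of $\eta_1$. Thus $\|\mathcal A\|_{\mathcal H}$ is a conserved positive norm on localized solutions, and their completion is all of $\mathcal H$. On the sector $\nu>0$ it coincides with the Klein-Gordon norm.

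We can now test DeWitt's proposal that the wave function vanish at singular geometries \cite{DeWitt}. Suppose that a localized solution tends to zero as $v\to-\infty$, uniformly on bounded intervals of $u$. For $g\in C_c^\infty(\mathbb R)$ let
\begin{align*}
G(\eta)&=\int d\ell\,g(\eta-\ell)\,\partial_\eta\psi\\
&=\frac d{d\eta}\int d\ell\,g(\eta-\ell)\psi-\int d\ell\,g'(\eta-\ell)\psi .
\end{align*}
Since $\eta-\ell=|p|u+\text{const}$, both integrals in the last line tend to zero. The average of $G$ over $[\eta,\eta+1]$ therefore tends to zero as $\eta\to-\infty$.

On the other hand, the Kontorovich-Lebedev expansion gives
\begin{gather*}
G=-\frac i{\pi^2}\int d\nu\,\sinh(\pi\nu)\,\mathcal A_\eta R_\eta,\\
R_\eta(\nu)=\nu e^{-i\nu\eta}\int d\ell\,K_{i\nu}(r)\,g(\eta-\ell).
\end{gather*}
Inserting the power series of $K_{i\nu}$, we find
\begin{gather*}
R_\eta(\nu)=R(\nu)-e^{-2i\nu\eta}R(-\nu)+O\!\left(\frac{e^{2\eta}|\nu\Gamma(i\nu)|}{1+\nu^2}\right),\\
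R(\nu)=2^{-1-i\nu}\nu\,\Gamma(-i\nu)\int dx\,e^{-i\nu x}g(x).
\end{gather*}
Because $|\nu\Gamma(i\nu)|^2|\sinh\pi\nu|=\pi|\nu|$, the function $R$ lies in $\mathcal H$ and the remainder tends to zero there. The oscillating term drops out by the Riemann-Lebesgue lemma. So $G$ converges, and its limit must vanish:
\begin{equation*}
\int d\nu\,\sinh(\pi\nu)\,\mathcal A(\nu)R(\nu)=0\quad\text{for every }g .
\end{equation*}
The tempered function $2^{-i\nu}\nu\,\Gamma(-i\nu)\sinh(\pi\nu)\mathcal A$ then has zero Fourier transform. It follows that $\mathcal A=0$, and $\psi=0$ by Eq.~\eqref{expansion}.

\emph{No nonzero localized solution vanishes in the zero-volume limit $v\to-\infty$, uniformly on bounded intervals of $u$.} We show next that for the original action this limit is exactly where the classical solutions are singular.

\subsection{The semiclassical model (WKB approach)}\label{WKB}

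The ansatz $\psi\sim e^{iS}$ leads to the Hamilton-Jacobi equation $S_uS_v=F$. Let a dot refer to the time $t$ with lapse $N=2s^2/3$, and a prime now to the time $T$ with $dT=dt/w$. The classical trajectories satisfy
\begin{equation}\label{eom}
u'v'=F,\qquad u''=F_v,\qquad v''=F_u .
\end{equation}
We take $n=2$, $\lambda>1/2$, $c_2>0$, $c_1\le0$ and $c_0<0$. This includes the original action.

The expansion rate $\Theta=\dot w/w=\dot u+\dot v$ obeys
\begin{equation*}
\dot\Theta+\Theta^2=\frac{F_u+F_v}{w^2}=\frac43U+\frac83c_0+\frac{4c_1}{3b^2}.
\end{equation*}
The constraint gives $U=\dot u\dot v\le\Theta^2/4$, so
\begin{equation}
\dot\Theta\le-\tfrac23\left(\Theta^2+4|c_0|\right).
\end{equation}
Every solution therefore lasts a time $\Delta t\le3\pi/(4\sqrt{|c_0|})$. Since $U$ is bounded below,
\begin{equation}\label{causal}
(\dot u-\dot v)^2=\Theta^2-4U\le\Theta^2+C ,
\end{equation}
and the solution can be continued as long as $\Theta$ is bounded. Hence $\Theta\to-\infty$ at the final time.

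Near that time $\dot w=u'+v'$ is negative. Equation \eqref{causal} and the identity
\begin{equation*}
4\eta'=(q+|p|)(u'+v')+(q-|p|)(v'-u')
\end{equation*}
show that $\eta'/\dot w$ lies between two positive constants. From $U\le\Theta^2/4$ we also have $b^{-2}\le C|\Theta|$. By Eq.~\eqref{eom},
\begin{equation*}
\eta''=\frac{2s}3w^2\left(2c_0+\frac{c_1}{b^2}\right)<0,\quad |\eta''|\le Cw^2|\Theta|=C|w'|.
\end{equation*}
As $w$ is positive and decreasing, $\eta''$ is integrable, and $\eta'$ tends to a finite negative limit. Thus $\dot w$ stays between two negative constants, $u'$ and $v'$ are bounded, and $w=\dot w/\Theta\to0$. Since $(\ln w)'=\dot w$, the time $T$ runs to infinity and $w$ decays exponentially in $T$.

The terms $k=0,1$ of $F$ are $O(w)$, so $\ell''=-p^2q^2r^2/4+O(w)$. Because $\ell'$ is bounded, $r^2$ is integrable and $\ell'$ converges. Then $F=u'v'$ converges, and so does $r^2$, whose limit must be zero. It follows that $\eta'^2-\ell'^2=|p|qF\to0$. As $\ell\to-\infty$, the limits of $\ell'$ and $\eta'$ are equal, which means $u'\to0$. Now $r$, and with it $u''$, decays exponentially. Therefore $u$ tends to a constant, while $v\to-\infty$ and $\dot w$ tends to a negative constant. Time reversal gives the same picture at the initial time.

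Using Eq.~\eqref{uv} we conclude that \emph{every solution lasts a proper time of at most $\pi s^2/(2\sqrt{|c_0|})$, and at both ends behaves asymptotically as}
\begin{equation}\label{Kasner}
a\propto\tau^{(1+s)/3},\qquad b\propto\tau^{(2-s)/6},\qquad |K|\simeq\frac1\tau,
\end{equation}
\emph{where $\tau$ is the proper time to that end.} For the original action the bound is $\pi(3\lambda-1)/(\mu|\Lambda_W|)$. The exponents are those of a Kasner solution of Ho\v{r}ava gravity (see Ref.~\cite{HLU} for their role in Bianchi models). The scale factor $a$ always vanishes, while the spheres behave as follows.
\begin{itemize}
\item If $1/2<\lambda<1$, their radius tends to zero.
\item If $\lambda=1$, their radius tends to a finite nonzero value. These are the singular points of Ref.~\cite{OP}.
\item If $\lambda>1$, their radius diverges.
\end{itemize}
The four-dimensional Kretschmann scalar of a KS metric is a sum of squares, one of which is $8(\dot a\dot b/N^2ab)^2$. For $\lambda\ne1$ this term diverges like $\tau^{-4}$. The ends are then curvature singularities even by the standards of GR.

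The analytically continued action behaves differently. Detailed balance supplies a solution of the Hamilton-Jacobi equation \cite{Nishioka,Bakas}, which here is $S=\mu a(1-\Lambda_Wb^2)$. With $H=2\mu\Lambda_W/3$, its trajectories $\dot u=-S_v/w$, $\dot v=-S_u/w$ obey
\begin{equation*}
\frac{\dot a}a=H\left(1+\frac{2\lambda-1}{\Lambda_Wb^2}\right),\qquad \frac{\dot b}b=H\left(1-\frac{\lambda}{\Lambda_Wb^2}\right).
\end{equation*}
For every $\lambda>1/3$ this gives
\begin{equation}
b^2=\frac\lambda{\Lambda_W}+b_0e^{2Ht},\qquad a=a_0\,e^{(3\lambda-1)Ht/\lambda}\,b^{(1-2\lambda)/\lambda}.
\end{equation}
If $b_0\ge0$, the solution exists for all $t$ with bounded spatial and extrinsic curvature. For $\lambda=1$ and $b_0>0$ it is the outer region of the metric with $\xi=0$ in Ref.~\cite{OP}. The double zero of that metric, listed there as singular, lies at infinite comoving proper time and has finite $K$.

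\section{Discussion and Conclusions}\label{concl}

We have obtained exact solutions of the complete WDW equation of the KS model for every $\lambda>1/3$. They cover both signs of the minimal action, and arbitrary couplings when the cubic curvature term is present. In the minimal theory, separation of variables is impossible unless $\lambda=1$ or $\lambda=1/2$. The series \eqref{series} does not rely on it, and converges everywhere because its coefficients decay like a power of $1/m!$.

This also settles the status of the UV truncation. It is usually justified by the smallness of $b$. For $\lambda>1$, however, the trajectories \eqref{Kasner} run to $b\to\infty$, where the discarded terms dominate the potential. Equation \eqref{close} shows that the UV modes are accurate there nonetheless, because the error is controlled by the volume.

The consequence for the singularity is negative. The decay of the Macdonald function invoked in Ref.~\cite{Kanai} concerns large $a$. For the original action with $\lambda>1/2$, every classical solution begins and ends at $a\to0$, which for $\lambda\neq1$ is a curvature singularity and not a horizon. No nonzero localized wave function vanishes in that limit. With this factor ordering, the higher curvature terms do not produce singularity avoidance in DeWitt's sense.

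Two questions are left open. We have proved the completeness relation \eqref{Pars} only for a reflecting wall, since for $c_n<0$ the operator that replaces $L$ is unbounded below. We have also imposed no condition at large volume, where the modes may grow if $F<0$. Such a condition would restrict the amplitudes $\mathcal A(\nu)$, and it would be interesting to find this restriction for $\lambda\neq1$.

\end{document}
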